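\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Br}{\mathcal{B}_{\rm rad}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\pa}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Alexandrov's inequality and the mass of cosmic strings]{Alexandrov's inequality at singularities of positive order and the minimal mass of self gravitating cosmic strings}
\author{Claude}
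\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the singular Alexandrov inequality, with its sharp constant, to conical singularities of any positive order. The constant is governed by the number of vanishing moments of the metric. We apply this to the cosmic string equation $-\Delta u=e^{au}+|x|^{2N}e^u$, for which it was asked whether every solution has the mass of some radial solution. We prove that the answer is yes if $N\le1$ or $a\le\frac{2}{N+1}$. Next, we construct solutions with smaller mass for every $N>1$ and suitable $a$, and for every $a$ and all large $N$. Hence the radial thresholds are sharp for all $a$ if and only if $N\le 1$.
\end{abstract}
\maketitle

{\bf Keywords}: Cosmic strings, Alexandrov's inequality, Singular Liouville equations, Vanishing moments, Non-radial solutions.

\section{Introduction}

Let $a>0$ and $N>-1$, and put $b=\frac1a$, $n=N+1$. Self gravitating cosmic strings are described by the solutions of
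\begin{equation}\label{cs}
-\Delta u=e^{au}+|x|^{2N}e^u=:f\quad\mbox{in }\R^2,\qquad \beta:=\frac1{2\pi}\int_{\R^2}f<+\infty .
\end{equation}
We are interested in the set $\B(a,N)$ of the masses $\beta$ for which \eqref{cs} is solvable. If $b=n$, Pohozaev's identity forces $\beta=4n$, so we always assume $b\ne n$. Poliakovsky and Tarantello \cite{PT} (see also \cite{Tar}) proved that the masses of the radial solutions form the interval
\begin{equation}\label{rad}
\Br(a,N)=\big\{\beta:\ 4\min\{b,n\}<\beta<4\max\{b,n\},\ \ \beta>4|n-b|\big\}.
\end{equation}
It is known that $\B=\Br$ if $N\le0$, when all solutions are radial, and if $\frac1{2n}\le a\le\frac2n$, when the last condition in \eqref{rad} is redundant. A further symmetry result, in a restricted range of parameters, is in \cite{BT}. Whether $\B=\Br$ in general was left open in \cite{BC1}, \cite{Tar}, \cite{GJM}. As a first step, Bartolucci and Castorina \cite{BC1} proved a weak form of Alexandrov's inequality and deduced lower bounds for the mass of blow up sequences. A detailed blow up analysis is due to Tarantello \cite{Tar}. Here we strengthen the inequality of \cite{BC1} and then answer the question.

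We identify $\R^2$ with $\mathbb C$ and write $\D$ for the unit disk.

\begin{definition}
A bounded domain is \underline{simple} if its boundary is a rectifiable Jordan curve. A function $w$ is \underline{admissible} in an open set if it is continuous and $\Delta w$ is a locally finite signed measure there.
\end{definition}

Given an admissible $w$ and a constant $K_0\ge0$, we set
\begin{equation}\label{not}
e^v=|x|^{2N}e^w,\qquad dA=e^vdx,\qquad \K=-\tfrac12\Delta w,\qquad \E=(\K-K_0\,dA)^+ .
\end{equation}
The metric $e^v|dx|^2$ has a cone of angle $2\pi n$ at the origin, and $\K$ is the rest of its curvature. For a simple domain $\omega\ni0$ let $M=\int_\omega dA$ and $L=\int_{\pa\omega}e^{v/2}d\ell$. We consider inequalities of the form
\begin{equation}\label{alex}
L^2\ge\big(4\pi\lm-2\E(\omega)-K_0M\big)M .
\end{equation}
For $N=-\alpha\in(-1,0]$, Theorem 3.1 in \cite{BC1} gives \eqref{alex} with $\lm=1+N$ for weak subsolutions of Liouville-type equations, which fit into \eqref{not}. That result goes back to Alexandrov \cite{Ale} and Bandle \cite{Band}, and was extended to much rougher metrics in \cite{BC2}. For $N>0$ these results yield only $\lm=1$: a singularity of positive order brings no gain.

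Our first result, Theorem \ref{Al}, is that \eqref{alex} holds for every $N>-1$ and every $0<\lm\le1+N$, provided that certain explicit moments $c_k$, $1\le k<\lm$, vanish. For $\lm\le 1$ there is no condition and we recover the known inequality. Each vanishing moment raises $\lm$ by one until $1+N$ is reached, and all these constants are optimal. Vanishing moments were used by Bartolucci and Malchiodi \cite{BM} to improve the singular Moser--Trudinger inequality. We are not aware of a sharp isoperimetric counterpart.

Moment conditions are not inherited by level sets, so the rearrangement method of \cite{Band}, \cite{BC1} is not available. We start instead from the Neumann problem in Cabr\'e's proof of the isoperimetric inequality \cite{Cab}. The contact set is replaced by the degree of the gradient, and the curvature enters as in Chern's proof of the Gauss--Bonnet formula \cite{Ch}. A degree identity for the gradient of a Neumann solution also appears, in a different problem, in \cite{Qiu}.

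For solutions of \eqref{cs} one moment vanishes automatically. This leads to Theorem \ref{sharp}:
$$
\B(a,N)=\Br(a,N)\qquad\mbox{whenever}\quad N\le1\quad\mbox{or}\quad a\le\tfrac2{N+1}.
$$
For radial solutions with $a=1$, a related combination of Bol's inequality and Pohozaev's identity was used by Li and Wei \cite{LW}.

The bound $N\le1$ is optimal. In Corollary \ref{fail} we show that $\B\neq\Br$ for every $N>1$ and suitable $a$, and for every $a$ and all large $N$. The discrepancy can be large: for $\frac12\le a\le2$ the minimal mass is $2N+O(1)$ as $N\to\infty$, against $4N+O(1)$ in the radial class. Moreover $\B$ can be disconnected. We do not obtain a complete description of $\B$ in the region $N>1$, $a>\frac2{N+1}$.

Section \ref{s2} contains the basic estimate, from which Alexandrov's inequality is derived in section \ref{s3}. The sharp thresholds for \eqref{cs} are proved in section \ref{s4}, and the solutions with small mass are constructed in section \ref{s5}. A linear lemma is deferred to the Appendix.

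\section{Preliminaries: an inequality for the potentials of the area}\label{s2}

In this section $B$ is a disk centered at $0$ and $w$ is admissible near $\overline B$. We let $\theta\ge1$ be bounded and measurable, and $\psi$ be a distributional solution of
\begin{equation}\label{pot}
\Delta\psi=\theta e^v\quad\mbox{near }\overline B.
\end{equation}
Away from the origin $\psi\in C^1\cap W^{2,2}_{\rm loc}$. Also $w\in H^1_{\rm loc}$, as one sees by applying the identity $\int\chi|\nabla w|^2=\frac12\int w^2\Delta\chi-\int\chi w\Delta w$ to the mollifications of $w$, with $\chi$ a cutoff function. Since $w$ is continuous, $\K$ has no atoms.

\begin{lemma}\label{exp}
There are complex numbers $d_k$ such that
$$
\pa_z\psi=\sum_{1\le k\le n}d_kz^{k-1}+o(|z|^N)\qquad\mbox{as }z\to0 .
$$
\end{lemma}

\begin{proof}
Up to a holomorphic function, $\pa_z\psi$ equals $\frac1{4\pi}\int_B\frac{\theta e^v}{z-y}dy$. Let $J=\lfloor n\rfloor$ and write
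$$
\frac1{z-y}=-\sum_{k=1}^J\frac{z^{k-1}}{y^k}+\frac{z^J}{y^J(z-y)} .
$$
Since $\theta e^v\le C|y|^{2n-2}$ and $J<2n$, all terms are integrable. The remainder is $O(|z|^{2n-1}+|z|^J|\log|z||)$, and both $2n-1$ and $J$ exceed $N$.
\end{proof}

\begin{proposition}\label{key}
Let $0<\lm\le n$ and $R>0$. Assume that $d_k=0$ for $1\le k<\lm$ and that $\pa_r\psi\ge Re^{v/2}$ on $\pa B$. Then, with $q=e^{-v/2}|\nabla\psi|$,
\begin{equation}\label{keyineq}
4\pi\lm\le\Big(K_0+\frac1{R^2}\Big)\int_B\theta^2dA+2\int_B\frac{d\E}{1+K_0q^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $X=e^{-v/2}\nabla\psi=2e^{-v/2}\,\overline{\pa_z\psi}$, so that $q=|X|$. Away from the origin $X$ is continuous and of class $H^1$.

{\bf Step 1.} We compute the degree of $X$. By Lemma \ref{exp}, $q$ has a limit $q_0\in[0,+\infty]$ at the origin. If all the $d_k$ vanish, then $q_0=0$ and we put $j=n$. Otherwise let $j$ be the first index with $d_j\ne0$. Then $q_0>0$, and $X$ has winding number $1-j$ on small circles about $0$. In both cases $j\ge\lm$.

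Choose $g\in C_c^\infty((0,R)\setminus\{q_0\})$ with $0\le g(t)\le4(1+K_0t^2)^{-2}$, and put $G(t)=\int_t^\infty sg(s)\,ds$. The function $G(q)$ is continuous, of class $H^1$, compactly supported in $B$ and constant near $0$. The function $g(q)$ vanishes near $0$ and near $\pa B$.

Let $\xi\in\R^2$ with $|\xi|\in{\rm supp}\,g$. On $\pa B$ the field $X-\xi$ points outwards, so its winding number is $1$. On a small circle about $0$ its winding number is $0$ if $|\xi|>q_0$, and $1-j$ if $|\xi|<q_0$. So on the annulus between these circles the degree of $X$ at $\xi$ is $1$ or $j$ respectively. The degree formula extends to continuous $H^1$ maps by mollification, and gives
$$
\int_Bg(q)\det DX\,dx=2\pi\big[G(q_0)+j(G(0)-G(q_0))\big].
$$
Since $v=w+2N\log|x|$, integration by parts gives
$$
\frac12\int_B\nabla G(q)\cdot\nabla v\,dx=\int_BG(q)\,d\K-2\pi NG(q_0).
$$
Now $\nabla G(q)=-qg(q)\nabla q$, and therefore
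\begin{equation}\label{deg}
\begin{split}
&\int_Bg(q)\Big(\det DX+\frac q2\nabla q\cdot\nabla v\Big)dx+\int_BG(q)\,d\K\\
&\qquad=2\pi\big[nG(q_0)+j(G(0)-G(q_0))\big]\ge2\pi\lm G(0).
\end{split}
\end{equation}

{\bf Step 2.} Where $q>0$, set $p=e^{-v/2}\nabla q\cdot X/q$. At almost every such point we may rotate the axes so that $X=(q,0)$ there. Then $\pa_iX_1=\pa_iq$. From $\pa_iX_k=e^{-v/2}\pa_{ik}\psi-\frac12X_k\pa_iv$ and \eqref{pot} we find
$$
\pa_1X_2=\pa_2q+\frac q2\pa_2v,\qquad \pa_2X_2=\theta e^{v/2}-\pa_1q-\frac q2\pa_1v .
$$
Hence
\begin{equation}\label{point}
\det DX+\frac q2\nabla q\cdot\nabla v=\theta e^{v/2}\pa_1q-|\nabla q|^2\le p(\theta-p)e^v .
\end{equation}
Testing \eqref{pot} with $G(q)$ gives $\int_BG(q)\theta\,dA=\int_Bg(q)q^2p\,dA$. Since $\K\le\E+K_0\theta\,dA$, we deduce from \eqref{deg} and \eqref{point} that
$$
2\pi\lm G(0)\le\int_Bg(q)\,p\,(\theta+K_0q^2-p)\,dA+\int_BG(q)\,d\E .
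$$
The first integrand is at most $\frac14g(q)(\theta+K_0q^2)^2\le\theta^2$. Moreover
$$
G(t)\le\frac{2(R^2-t^2)^+}{(1+K_0R^2)(1+K_0t^2)} ,
$$
and $G(0)$ can be made arbitrarily close to $\frac{2R^2}{1+K_0R^2}$. This proves \eqref{keyineq}.
\end{proof}

\section{Alexandrov's inequality for singularities of any order}\label{s3}

Let $\omega\ni0$ be simple, and let $\zeta:\omega\to\D$ be a conformal map with $\zeta(0)=0$, extended continuously to $\overline\omega$. For integers $1\le k<n$ we define the moments
\begin{equation}\label{mom}
c_k=\frac1{2M}\int_\omega\big(\zeta^{-k}+\overline\zeta^{\,k}\big)\,dA-\frac1L\int_{\pa\omega}\overline\zeta^{\,k}e^{v/2}d\ell .
\end{equation}
Their vanishing does not depend on the choice of $\zeta$.

\begin{theorem}\label{Al}
Let $N>-1$, $K_0\ge0$ and $0<\lm\le1+N$. Let $\omega\ni0$ be a simple domain and let $w$ be admissible near $\overline\omega$. If $c_k=0$ for all integers $1\le k<\lm$, then
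$$
L^2\ge\big(4\pi\lm-2\E(\omega)-K_0M\big)M .
$$
If $\lm=1+N$, or if $\lm$ is an integer, then under these hypotheses $4\pi\lm$ cannot be replaced by a larger constant.
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $\Phi=\zeta^{-1}$ and $\Phi_t(z)=\Phi(tz)$ for $\frac12<t<1$. Write $e^{v_t}=e^{v\circ\Phi_t}|\Phi_t'|^2=|z|^{2N}e^{w_t}$. Since $w_t-w\circ\Phi_t$ is harmonic, $w_t$ is admissible near $\overline\D$. Denote by $\E_t,M_t,L_t,c_{k,t}$ the quantities attached to $w_t$ and $\D$. Then $\E_t(\D)\le\E(\omega)$. Since $\pa\omega$ is rectifiable, $\Phi'$ belongs to the Hardy space of exponent one, so that $\Phi_t'\to\Phi'$ in $L^1(\pa\D)$; see \cite[Chapters 2, 3]{Du}. Hence $M_t\to M$, $L_t\to L$ and $c_{k,t}\to c_k$ as $t\to1$.

{\bf Step 2.} Put $R=M_t/L_t$ and
$$
\psi_t(z)=\frac1{2\pi}\int_\D\log\big|(z-y)(1-z\overline y)\big|\,e^{v_t(y)}dy-\frac R\pi\int_{\pa\D}\log|1-z\overline y|\,e^{v_t(y)/2}d\ell .
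$$
Then $\Delta\psi_t=e^{v_t}$ in $\D$. The first term is $C^1$ up to $\pa\D$, where its radial derivative is $\frac{M_t}{2\pi}$. Applying $r\pa_r$ to the second term gives the Poisson integral of $Re^{v_t/2}$ minus $\frac{RL_t}{2\pi}$. So $\pa_r\psi_t$ is continuous up to $\pa\D$ and equals $Re^{v_t/2}$ there. Expanding the kernels at $z=0$, we find that the coefficients of Lemma \ref{exp} are $d_{k,t}=-\frac{M_t}{2\pi}c_{k,t}$ for $k<n$. They tend to zero if $k<\lm$.

{\bf Step 3.} Let $\chi\in C_c^\infty(\D)$ be equal to $1$ near $0$. Let $\varrho$ be smooth, radial and zero near $0$, with $\Delta\varrho\ge0$ compactly supported in $\D$ and $\Delta\varrho\ge1$ on ${\rm supp}\,\nabla\chi$. Fix $\eps>0$ and set
$$
\psi=\psi_t+\eps\varrho-2\chi\,{\rm Re}\sum_{1\le k<\lm}\frac{d_{k,t}}kz^k .
$$
For $t$ close to $1$ we have $\Delta\psi=\theta e^{v_t}$ with $1\le\theta\le1+C\eps$, where $C$ does not depend on $t$ or $\eps$. The coefficients $d_k$ of $\psi$ vanish for $k<\lm$. Finally $\pa_r\psi>Re^{v_t/2}$ on $\pa\D$, and hence on a slightly smaller circle. Proposition \ref{key} yields
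$$
4\pi\lm\le(1+C\eps)^2\Big(K_0M_t+\frac{L_t^2}{M_t}\Big)+2\E(\omega).
$$
We obtain the inequality by letting $t\to1$ and then $\eps\to0$.

{\bf Step 4.} To prove optimality we take $\omega=\D$ and pull back the metric $4(1+K_0|y|^2)^{-2}|dy|^2$. For $y=x^n$ we get a radial metric, so all $c_k$ vanish. It has $\E=0$ and $L=M=\frac{4\pi n}{1+K_0}$, which gives equality with $\lm=n$.

For an integer $\lm<n$ we take $y=\frac{x^\lm-t}{1-tx^\lm}$, $0<t<1$, and multiply the pulled back metric by $|x|^{2(n-\lm)}$. The result has the form \eqref{not}, and $c_k=0$ for $k<\lm$ by rotational symmetry. Here $L=\frac{4\pi\lm}{1+K_0}$ and $\E(\D)=K_0(L-M)$. As $t\to1$ the area of the pulled back metric concentrates on $\pa\D$, so $M\to L$. Thus $L^2/M+K_0M+2\E(\D)\to4\pi\lm$.
\end{proof}

\begin{remark}
Theorem 3.1 in \cite{BC1} is also stated for multiply connected $\omega$, but some further assumption is needed in that case. Take $N=0$, $K_0=\frac12$ and $e^v=\frac8{(1+|x|^2)^2}+\frac{\eps^2}{1+|x|^2}$. Then $-\Delta v\le e^v$, so $\E=0$. On the annuli $\{r<|x|<re^{2/\eps^2}\}$ we have $M\to4\pi$ and $L\to4\pi\eps$ as $r\to\infty$. For small $\eps$ this violates \eqref{alex} with $\lm=1$.
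\end{remark}

On the whole plane the moment conditions take a simpler form.

\begin{theorem}\label{plane}
Let $w$ be admissible in $\R^2$, with $e^v=O(|x|^{-2-\delta})$ at infinity for some $\delta>0$. Let $0<\lm\le1+N$ and assume that $\int_{\R^2}z^{-k}dA=0$ for all integers $1\le k<\lm$. Then
$$
K_0\int_{\R^2}dA+2\E(\R^2)\ge4\pi\lm .
$$
The inequality is strict if $K_0>0$ and $\E$ has an integrable, almost everywhere positive density.
\end{theorem}

\begin{proof}
Let $\psi=\frac1{2\pi}\log|\cdot|*e^v$, so that $d_k=-\frac1{4\pi}\int z^{-k}dA$. As $|x|\to\infty$ we have $r\pa_r\psi\to\frac1{2\pi}\int dA$, and therefore $e^{-v/2}\pa_r\psi\to+\infty$. Applying Proposition \ref{key} on large disks, with $\theta=1$ and $R\to\infty$, we get
$$
4\pi\lm\le K_0\int_{\R^2}dA+2\int_{\R^2}\frac{d\E}{1+K_0q^2}.
$$
Both claims follow, since $q>0$ near infinity.
\end{proof}

\section{An application to cosmic strings: the sharp thresholds}\label{s4}

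For a solution of \eqref{cs} we write $\beta=\beta_1+\beta_2$, where
$$
\beta_1=\frac1{2\pi}\int_{\R^2}e^{au},\qquad \beta_2=\frac1{2\pi}\int_{\R^2}|x|^{2N}e^u .
$$
We use the following known facts; see \cite{CGS}, \cite{Tar}. The function $u$ is continuous, and smooth away from $0$. We have $\beta>2\max\{b,n\}$ and, in polar coordinates $(r,\vartheta)$,
\begin{equation}\label{asy}
u=-\beta\log r+O(1),\qquad r\pa_ru\to-\beta,\qquad\pa_\vartheta u\to0\qquad\mbox{as }r\to\infty .
\end{equation}
Moreover $\nabla u(x)=-\frac1{2\pi}\int\frac{x-y}{|x-y|^2}f(y)dy$, and Pohozaev's identity $\beta^2=4b\beta_1+4n\beta_2$ holds. Equivalently,
\begin{equation}\label{poh}
\beta_1=\frac{\beta(4n-\beta)}{4(n-b)},\qquad\beta_2=\frac{\beta(4b-\beta)}{4(b-n)} .
\end{equation}
In particular $\beta$ lies strictly between $4b$ and $4n$.

\begin{theorem}\label{sharp}
Every solution of \eqref{cs} satisfies
\begin{equation}\label{two}
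\beta_1+2\beta_2>\frac4a,\qquad 2\beta_1+\beta_2>4\min\{N+1,2\}.
\end{equation}
If $N\le1$ or $a\le\frac2{N+1}$, then $\B(a,N)=\Br(a,N)$.
\end{theorem}

\begin{proof}
We first apply Theorem \ref{plane} to the metric $e^{au}|dx|^2$, which has order $0$ at the origin, with $K_0=\frac a2$ and $\lm=1$. Here $\E=\frac a2|x|^{2N}e^udx$, and we get the first inequality in \eqref{two}.

Next we take $e^v=|x|^{2N}e^u$, $K_0=\frac12$ and $\lm=\min\{n,2\}$, so that $\E=\frac12e^{au}dx$. If $N>0$ we have to check one moment condition. The kernel in the formula for $\nabla u$ is antisymmetric, so $\int f\nabla u=0$. On the other hand
$$
f\nabla u=\nabla\big(be^{au}+e^v\big)-2N\frac x{|x|^2}e^v .
$$
Integrating and using \eqref{asy} we find $\int\frac x{|x|^2}e^vdx=0$, that is $\int z^{-1}dA=0$. Theorem \ref{plane} now gives the second inequality.

It remains to prove that $\beta>4|n-b|$. If $b>n$, the first inequality reads $\beta_2>4b-\beta>0$, and \eqref{poh} gives $\beta>4(b-n)$. If $b<n\le2$, the second one reads $\beta_1>4n-\beta>0$, and \eqref{poh} gives $\beta>4(n-b)$. If $b<n\le2b$, then $\beta>4b\ge4(n-b)$.
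\end{proof}

For larger $N$ we can still exclude the masses in an explicit interval. The argument is a continuous version of the holonomy constraints for spherical cone metrics; see Mondello and Panov \cite{MP}.

\begin{proposition}\label{gap}
If $N>0$ and $b<n$, then no solution of \eqref{cs} has $2n+2\lceil N\rceil\le\beta\le4n-4b$.
\end{proposition}

\begin{proof}
Write $x=e^{s+i\vartheta}$, $\xi=u+2ns$ and $\ell=e^{\xi/2}/\sqrt2$. Let $E_1,E_2,E_3$ be the quaternions $\mathbf i/2,\mathbf j/2,\mathbf k/2$, and put
$$
\mathsf A=\ell E_1-\tfrac12\xi_\vartheta E_3,\qquad \mathsf B=\ell E_2+\tfrac12\xi_sE_3 .
$$
By \eqref{cs},
$$
\mathsf F:=\mathsf B_s-\mathsf A_\vartheta+[\mathsf A,\mathsf B]=\tfrac12\big(\xi_{ss}+\xi_{\vartheta\vartheta}+e^\xi\big)E_3=-\tfrac12e^{2s+au}E_3 .
$$
Define unit quaternions $\Psi(s,\vartheta)$ and $C(s)$ by $\Psi_\vartheta=-\mathsf B\Psi$, $\Psi(s,0)=1$ and $C'=-\mathsf A(s,0)C$, $C(0)=1$. Let $H(s)=C^{-1}\Psi(s,2\pi)C$. Since $\pa_\vartheta\big(\Psi^{-1}(\Psi_s+\mathsf A\Psi)\big)=-\Psi^{-1}\mathsf F\Psi$, we have
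$$
|H'(s)|=\Big|\int_0^{2\pi}\Psi^{-1}\mathsf F\Psi\,d\vartheta\Big|<\frac14\int_0^{2\pi}e^{2s+au}d\vartheta .
$$
The inequality is strict because $[\mathsf B,E_3]\ne0$, so that $\Psi^{-1}E_3\Psi$ is not constant in $\vartheta$. Thus the curve $H$ in $S^3$ has length less than $\frac\pi2\beta_1$.

Let $\nu=\frac\beta2-n$. As $s\to-\infty$ we have $\mathsf B\to nE_3$, and as $s\to+\infty$ we have $\mathsf B\to-\nu E_3$. So the spherical distance from $H(s)$ to $1$ tends to $\pi\,{\rm dist}(n,2\mathbb Z)$ and $\pi\,{\rm dist}(\nu,2\mathbb Z)$ respectively. If $\beta\ge2n+2\lceil N\rceil$, then $\lceil N\rceil\le\nu<n\le\lceil N\rceil+1$, and these limits differ by $\pi(n-\nu)$. Hence $4n-\beta<\beta_1$, and \eqref{poh} gives $\beta>4n-4b$.
\end{proof}

\section{Cosmic strings below the radial threshold}\label{s5}

For an integer $2\le m<n$ we set
\begin{equation}\label{bm}
\beta^{(m)}=\frac{4mN}{m-1+a(n-m)} .
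\end{equation}
These numbers are among the possible limit masses listed in \cite{Tar}, where an explicit example of blow up with equal local masses is also given. We construct solutions with $m$ bubbles at the vertices of a regular polygon, surrounded by one more bubble at a much larger scale when $\beta^{(m)}<2n$. The method is a finite dimensional reduction, a technique familiar for Liouville equations since \cite{BP}. In our case Pohozaev's identity supplies the reduced equation.

\begin{theorem}\label{exist}
Let $2\le m<n$ be an integer such that
\begin{equation}\label{hyp}
\frac{\beta^{(m)}}m>4|1-b|\qquad\mbox{and}\qquad\frac{2n-\beta^{(m)}}{2m}\notin\{0,1,2,\dots\}.
\end{equation}
Then $\max\{\beta^{(m)},4n-\beta^{(m)}\}$ belongs to the closure of $\B(a,N)$.
\end{theorem}

\begin{proof}
Let $\gamma_1=\frac2m-2\in(-2,0)$ and $\gamma_2=\frac{2n}m-2>0$. We look for $\eps>0$, $\tau\in(0,1)$ and a continuous $U$ such that $-\Delta U=F_1+F_2$ in $\mathbb C$, where
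\begin{equation}\label{Fi}
F_1=\tau|1+\eps y|^{\gamma_1}e^{aU},\qquad F_2=(1-\tau)|1+\eps y|^{\gamma_2}e^U .
\end{equation}
Then $U((x^m-1)/\eps)$ solves \eqref{cs} with positive constants in front of the two nonlinearities. Since $b\ne n$, a dilation and an additive constant remove them. The resulting solution has mass $\frac m{2\pi}\int(F_1+F_2)$.

{\bf Step 1. The limit profiles.} Let $V_\tau$ be the radial solution of
$$
-\Delta V=\tau e^{aV}+(1-\tau)e^V,\qquad V(0)=0 .
$$
The increasing function $-rV_\tau'$ must exceed $2\max\{1,b\}$ at some radius, since otherwise the equation would force it to diverge. This gives integrable decay of the right hand side, locally uniformly in $\tau$. So the masses $\sigma_1=\frac\tau{2\pi}\int e^{aV_\tau}$ and $\sigma_2=\frac{1-\tau}{2\pi}\int e^{V_\tau}$ are finite and continuous in $\tau$. Their sum $\sigma$ satisfies $\sigma>2\max\{1,b\}$ and $\sigma^2=4b\sigma_1+4\sigma_2$. Put
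$$
P(\tau)=\sigma^2-\frac4m(b\sigma_1+n\sigma_2)=\frac4m\big[(m-1)b\sigma_1-(n-m)\sigma_2\big],\qquad\sigma_*=\frac{\beta^{(m)}}m .
$$

There is a compact interval $I\subset(0,1)$ on which $\sigma$ is as close to $\sigma_*$ as we wish, and at whose endpoints $P$ has opposite signs. For $a=1$ this is clear, as $\sigma=\sigma_*=4$ and $\sigma_1=4\tau$. For $a\ne1$ we have
$$
P=\frac{(m-1)b+n-m}{m(b-1)}\,\sigma(\sigma-\sigma_*).
$$
By scaling, the range of $\sigma$ is the open interval $\Br(a,0)$. It contains $\sigma_*$ by \eqref{rad} and \eqref{hyp}, because $\sigma_*$ is a weighted harmonic mean of $4$ and $4b$. The claim follows by continuity.

Let $\kappa_\tau=\frac nm-\frac{\sigma(\tau)}2$. By \eqref{hyp} we may assume that one of the following holds throughout $I$:
$$
\mbox{{\bf (A)}}\quad\kappa_\tau<0;\qquad\qquad\mbox{{\bf (B)}}\quad\kappa_\tau>0\ \mbox{ and }\ \kappa_\tau\notin\mathbb Z .
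$$
In case {\bf (B)} we also use $W_\tau(\xi)=-2\log\big(1+\frac{|\xi|^{2\kappa_\tau}}{8\kappa_\tau^2}\big)$. It solves $-\Delta W=|\xi|^{2\kappa_\tau-2}e^W$ and has mass $4\kappa_\tau$. We write $h_\tau=-\Delta V_\tau$ and $k_\tau=-\Delta W_\tau$.

{\bf Step 2. The fixed point map.} For $p>1$ let $Y$ be the reflexive space of real functions, even in $y_2$, with norm $\|h\|=\|(1+|y|)^{3/p'}h\|_{L^p(\R^2)}$. For $h\in Y$ set
$$
\G h(y)=\frac1{2\pi}\int\log\frac{|y'|}{|y-y'|}\,h(y')dy',\quad\mu(h)=\frac1{2\pi}\int h,\quad c(h)=\frac1{2\pi}\int h\log|y| .
$$
By H\"older's inequality $\mu$ and $c$ are bounded functionals. For $h$ in a bounded set, the functions $\G h$ vanish at $0$ and are locally equicontinuous, and
\begin{equation}\label{G}
e_h(y):=\G h(y)+\mu(h)\log|y|-c(h)\to0\quad\mbox{uniformly as }|y|\to\infty .
\end{equation}
In particular $|\G h+\mu(h)\log(1+|y|)|\le C\|h\|$. Fix $Z=y_1\chi$, where $\chi\ge0$ is a nonzero radial function in $C^\infty_c(\R^2)$, and write $\langle h,Z\rangle=\int hZ$.

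We describe case {\bf (B)} first. Let $\tau\in I$ and let $\bh=(h,k)\in Y\times Y$ be within a distance $\delta_0$ of $\bh_\tau=(h_\tau,k_\tau)$. Define $\kappa$, $\rho>0$ and $U$ by
$$
\kappa=\frac nm-\frac{\mu(h)}2,\qquad\rho^{2\kappa}=(1-\tau)e^{c(h)}\eps^{\gamma_2},\qquad U(y)=\G h(y)+\G k(\rho y).
$$
With $F_i$ as in \eqref{Fi}, set
$$
\F_\eps(\tau,\bh)=\Big(F_1+1_{\{|y|\le2/\eps\}}F_2-\langle h,Z\rangle Z,\ \ \rho^{-2}\big(1_{\{|y|>2/\eps\}}F_2\big)(\cdot/\rho)\Big),
$$
$$
\F_0(\tau,\bh)=\Big(\tau e^{a\G h}+(1-\tau)e^{\G h}-\langle h,Z\rangle Z,\ \ |\xi|^{2\kappa-2}e^{\G k}\Big).
$$
In case {\bf (A)} we omit $k$, the second components and the indicator function, so that $U=\G h$. In both cases $\F_0(\tau,\bh_\tau)=\bh_\tau$, and the equation $\F_\eps(\tau,\bh)=\bh$ implies
\begin{equation}\label{mult}
-\Delta U=F_1+F_2-\langle h,Z\rangle Z .
\end{equation}

We now estimate these maps. Note that $(\rho/\eps)^{2\kappa}=(1-\tau)e^{c(h)}\eps^{\mu(h)-2}\to0$ as $\eps\to0$. By the choice of $\rho$, the second component of $\F_\eps$ equals
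$$
1_{\{|\xi|>2\rho/\eps\}}\,|\xi+\rho/\eps|^{\gamma_2}|\xi|^{-\mu(h)}e^{\G k(\xi)+e_h(\xi/\rho)}\le C|\xi|^{2\kappa-2}(1+|\xi|)^{-\mu(k)},
$$
where $\mu(k)$ is close to $4\kappa$. Since $\G k$ is bounded above, we also have
$$
F_1\le C|1+\eps y|^{\gamma_1}(1+|y|)^{-a\mu(h)},\qquad1_{\{|y|\le2/\eps\}}F_2\le C(1+|y|)^{-\mu(h)}.
$$
In case {\bf (A)} the last bound is replaced by $F_2\le C(1+|y|)^{2\kappa-2}$.

At $\bh=\bh_\tau$ all these bounds decay at infinity with an exponent larger than $2$, and their local singularities have exponents smaller than $2$, uniformly in $\tau\in I$. We fix $p$ so close to $1$, and then $\delta_0$ so small, that the former exponents, as well as $a\mu(h)$, stay uniformly above $2+\frac1{p'}$ and the latter uniformly below $\frac2p$. The part of $F_1$ in $\{|1+\eps y|<\frac12\}$ then has norm $O(\eps^{a\mu(h)-2-1/p'})=o(1)$. All the other terms have a fixed majorant in $Y$.

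Weak convergence of $\bh$ implies convergence of $\mu(h)$ and $c(h)$, and locally uniform convergence of the potentials. So by \eqref{G} and dominated convergence, if $\tau_i\to\tau$ and $\bh_i\rightharpoonup\bh$, then in norm
$$
\F_\eps(\tau_i,\bh_i)\to\F_\eps(\tau,\bh)\ \mbox{ for fixed small }\eps\ge0,\qquad\F_{\eps_i}(\tau_i,\bh_i)\to\F_0(\tau,\bh)\ \mbox{ if }\eps_i\to0 .
$$
Therefore $\F_\eps$ is continuous and compact, and $\F_\eps\to\F_0$ uniformly.

Differentiating $\F_0$ in $\bh$ only produces logarithmic factors. So $\F_0$ is $C^2$ in $\bh$ with uniform bounds, and $A_\tau=D_\bh\F_0(\tau,\bh_\tau)$ is a compact operator depending continuously on $\tau$. The operator ${\rm Id}-A_\tau$ is triangular, and its diagonal entries are injective by Lemma \ref{lin}. Hence it is invertible, uniformly for $\tau\in I$.

{\bf Step 3. Existence of a fixed point.} Put $\hat\sigma_i=\frac1{2\pi}\int F_i$ and
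$$
\hat P=(\hat\sigma_1+\hat\sigma_2)^2-\frac4m(b\hat\sigma_1+n\hat\sigma_2).
$$
By the estimates above these depend continuously on $(\tau,\bh)$. As $\eps\to0$ and $\|\bh-\bh_\tau\|\to0$, the pair $(\hat\sigma_1,\hat\sigma_2)$ tends uniformly to $(\sigma_1,\sigma_2)$ in case {\bf (A)} and to $(\sigma_1,\sigma_2+4\kappa_\tau)$ in case {\bf (B)}. Since $(\sigma+4\kappa_\tau)^2-\sigma^2=\frac{16n}m\kappa_\tau$, in both cases $\hat P\to P(\tau)$.

Let $\pi_I$ be the nearest point projection onto $I$, and let $s$ be the sign of $P$ at the right endpoint of $I$. Writing $\bh=\bh_\tau+\phi$, we consider on $I\times\{\|\phi\|\le\delta\}$ the compact map
$$
(\tau,\phi)\mapsto\Big(\pi_I(\tau-s\hat P),\ ({\rm Id}-A_\tau)^{-1}\big[\F_\eps(\tau,\bh_\tau+\phi)-\bh_\tau-A_\tau\phi\big]\Big).
$$
Its second component has norm at most $C\delta^2+o(1)$ as $\eps\to0$. So for small $\delta$, and then small $\eps$, Schauder's theorem gives a fixed point. At the endpoints of $I$ the first component moves $\tau$ inwards. Hence at the fixed point $\tau$ is interior, $\hat P=0$, and \eqref{mult} holds.

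{\bf Step 4. The multiplier vanishes.} Let $T(y)=y+(\frac1\eps,0)$ and $H=-\Delta U$. Since $\nabla U=-\frac1{2\pi}\frac y{|y|^2}*H$, symmetrizing the double integral gives
$$
\int H\,T\cdot\nabla U=-\frac1{4\pi}\Big(\int H\Big)^2=-\pi(\hat\sigma_1+\hat\sigma_2)^2 .
$$
Integration by parts gives $\int F_1\,T\cdot\nabla U=-\frac{4\pi b}m\hat\sigma_1$ and $\int F_2\,T\cdot\nabla U=-\frac{4\pi n}m\hat\sigma_2$. There are no boundary terms, because $|T|^2F_i\to0$ both at infinity and at the zero of $T$. Thus \eqref{mult} yields
$$
\langle h,Z\rangle\int Z\,T\cdot\nabla U=\pi\hat P=0 .
$$
For small $\delta$ and $\eps$, the number $\eps\int Z\,T\cdot\nabla U=-\int U\,{\rm div}(\eps ZT)$ is close to $\int Z\pa_1V_\tau<0$. Therefore $\langle h,Z\rangle=0$, and $U$ is the required solution.

The corresponding mass is close to $m\sigma$ in case {\bf (A)} and to $m(\sigma+4\kappa_\tau)=4n-m\sigma$ in case {\bf (B)}. Since $m\sigma$ is as close to $\beta^{(m)}$ as we wish, the proof is complete.
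\end{proof}

\begin{corollary}\label{fail}\
\begin{itemize}
\item[{\bf (i)}] For every $N>1$ there is an open interval of values of $a$ for which $\inf\B<\inf\Br$. Hence $\B(a,N)=\Br(a,N)$ for all $a$ if and only if $N\le1$.
\item[{\bf (ii)}] For every $a>0$ we have $\inf\B<\inf\Br$ for all large $N$.
\item[{\bf (iii)}] If $\frac12\le a\le2$ and $N\ge4$, then $2(N+1)\le\inf\B\le2(N+1)+9$.
\item[{\bf (iv)}] For every $a\ge2$ the set $\B$ is disconnected for all large integers $N$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $d=n-m$ and $\Lambda=\frac{(m-1)b^2}d+2b$. From \eqref{bm},
$$
4n-\beta^{(m)}=\frac{4d(n-b)}{(m-1)b+d},\qquad\beta^{(m)}-4b=\frac{4b(m-1)(n-b)}{(m-1)b+d}.
$$
So $\Lambda<n$ implies
\begin{equation}\label{below}
4b<\beta^{(m)}<4n-4b .
\end{equation}
Whenever \eqref{hyp} and \eqref{below} hold, Theorem \ref{exist} gives $\inf\B<\inf\Br$. For $b\le1$ the first condition in \eqref{hyp} is equivalent to $\Lambda>1$. For $\frac12\le b\le2$ it always holds, since $\beta^{(m)}/m$ is a weighted harmonic mean of $4$ and $4b$.

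{\bf (i)} Take $m=2$. The condition $1<\Lambda<2$ defines a nonempty open interval of values $b<1$, on which $\Lambda<n$. Since $\beta^{(2)}$ is positive and strictly monotone in $a$, the second condition in \eqref{hyp} excludes only finitely many of them. The last assertion follows from Theorem \ref{sharp}.

{\bf (ii)} If $a\ge\frac12$, choose $m$ with $5<d\le6$. As $N\to\infty$ we have $\Lambda\to\infty$ and
\begin{equation}\label{far}
4n-\beta^{(m)}=4ad+o(1),\qquad 4ad>20a\ge\max\{5b,10\}.
\end{equation}
So $\beta^{(m)}>2n$, and \eqref{hyp} and \eqref{below} hold, for large $N$.

If $a<\frac12$, take $m\in\{2,3,4\}$. Then $\beta^{(m)}\to4mb$, so \eqref{below} and the first condition in \eqref{hyp} hold for large $N$. If the second one failed for all three values of $m$, then $\beta^{(2)}-2\beta^{(3)}+\beta^{(4)}$ would be an integer. But this number tends to $0$, and it is negative because \eqref{bm} is strictly concave in $m$ when $\frac1n<a<1$.

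{\bf (iii)} As a function of the real variable $m\in[1,n]$, $\beta^{(m)}$ increases from $4b<2n$ to $4n>2n+9$. Its derivative is at most $\frac{4(an-1)}{N\min\{1,a\}^2}\le9$. So some integer $2\le m<n$ satisfies $2n<\beta^{(m)}\le2n+9$, and \eqref{hyp} holds for it. The lower bound was recalled in section \ref{s4}.

{\bf (iv)} By Proposition \ref{gap}, $\B$ does not meet the nonempty interval $[4n-2,4n-4b]$. It contains larger masses by \eqref{rad}, and smaller ones by \eqref{far}.
\end{proof}

\section{Appendix}

We keep the notation of the proof of Theorem \ref{exist}, and put $Q=a\tau e^{aV_\tau}+(1-\tau)e^{V_\tau}$.

\begin{lemma}\label{lin}
The operator $\phi\mapsto\phi-Q\G\phi+\langle\phi,Z\rangle Z$ is injective on $Y$. In case {\bf (B)}, so is $\phi\mapsto\phi-k_\tau\G\phi$.
\end{lemma}

\begin{proof}
Write $V=V_\tau$ and let $\phi$ be in the kernel of the first operator. We have $\pa_1V=-\frac1{2\pi}\log|\cdot|*(Q\pa_1V)$ and $\int Q\pa_1V=0$. So Fubini's theorem gives $\int(\phi-Q\G\phi)\pa_1V=0$. Since $\int Z\pa_1V\ne0$, it follows that $\langle\phi,Z\rangle=0$.

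Hence $\varphi=\G\phi$ solves $-\Delta\varphi=Q\varphi$, vanishes at $0$ and grows at most logarithmically. Expand $\varphi=\sum_{l\ge0}\varphi_l(r)\cos l\vartheta$. Then $\varphi_0=0$ by uniqueness for the initial value problem, and $\varphi_1$ is a multiple of $S=-V'>0$. If $l\ge2$ and $\varphi_l\not\equiv0$, we may assume $\varphi_l>0$ near $r=0$. The identity
$$
\big(rS^2(\varphi_l/S)'\big)'=(l^2-1)\frac{S\varphi_l}r
$$
shows that $rS^2(\varphi_l/S)'$ stays positive and increasing. As $S\sim\sigma/r$, this forces $\varphi_l\ge cr$ for large $r$, with $c>0$, a contradiction. So $\phi$ is a multiple of $Q\pa_1V$, and $\langle\phi,Z\rangle=0$ gives $\phi=0$.

For the second operator, $\varphi=\G\phi$ solves $-\Delta\varphi=k_\tau\varphi$. Put $\kappa=\kappa_\tau$ and $t=\frac{r^{2\kappa}}{8\kappa^2}$. Being bounded near $0$, the coefficient $\varphi_l$ is a multiple of
$$
r^l\,\frac{(l+\kappa)+(l-\kappa)t}{1+t}.
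$$
For $l=0$ this function does not vanish at the origin. For $l\ge1$ it grows like $r^l$, because $\kappa\ne l$. So $\varphi=0$ and $\phi=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} A.D. Alexandrov, {\it Isoperimetric inequalities for curved surfaces}, Dokl. Akad. Nauk SSSR {\bf 47} (1945).

\bibitem{Band} C. Bandle, {\it Isoperimetric Inequalities and Applications}, Pitman, 1980.

\bibitem{BP} S. Baraket, F. Pacard, {\it Construction of singular limits for a semilinear elliptic equation in dimension 2}, Calc. Var. PDE {\bf 6} (1998).

\bibitem{BC1} D. Bartolucci, D. Castorina, {\it Self gravitating cosmic strings and the Alexandrov's inequality for Liouville-type equations}, arXiv:1409.3135.

\bibitem{BC2} D. Bartolucci, D. Castorina, {\it On a singular Liouville-type equation and the Alexandrov isoperimetric inequality}, arXiv:1609.01512.

\bibitem{BM} D. Bartolucci, A. Malchiodi, {\it An improved geometric inequality via vanishing moments, with applications to singular Liouville equations}, arXiv:1206.0225.

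\bibitem{BT} D. Bartolucci, G. Tarantello, {\it Asymptotic blow-up analysis for singular Liouville type equations with applications}, J. Differential Equations {\bf 262} (2017).

\bibitem{Cab} X. Cabr\'e, {\it Isoperimetric, Sobolev, and eigenvalue inequalities via the Alexandroff-Bakelman-Pucci method: a survey}, arXiv:1507.04563.

\bibitem{CGS} R.M. Chen, Y. Guo, D. Spirn, {\it Asymptotic behavior and symmetry of condensate solutions in electroweak theory}, J. Anal. Math. {\bf 117} (2012).

\bibitem{Ch} S.S. Chern, {\it A simple intrinsic proof of the Gauss-Bonnet formula for closed Riemannian manifolds}, Ann. of Math. {\bf 45} (1944).

\bibitem{Du} P.L. Duren, {\it Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{GJM} C. Gui, A. Jevnikar, A. Moradifam, {\it Symmetry and uniqueness of solutions to some Liouville-type equations and systems}, arXiv:1703.02246.

\bibitem{LW} M. Li, J. Wei, {\it Higher order Bol's inequality and its applications}, arXiv:2308.11388.

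\bibitem{MP} G. Mondello, D. Panov, {\it Spherical metrics with conical singularities on a 2-sphere: angle constraints}, Int. Math. Res. Not. (2016).

\bibitem{PT} A. Poliakovsky, G. Tarantello, {\it On a planar Liouville-type problem in the study of selfgravitating strings}, J. Differential Equations {\bf 252} (2012).

\bibitem{Qiu} G. Qiu, {\it Robin and Neumann problems for the graph scalar curvature equation}, arXiv:2608.21085.

\bibitem{Tar} G. Tarantello, {\it Blow-up analysis for a cosmic strings equation}, arXiv:1506.02018.

\end{thebibliography}

\end{document}
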